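\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\Hn}{H^3_{\mathrm{nr}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Div}{div}

\title{On the cokernel of Galois descent for codimension two cycles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any finite field. We show that every finite abelian group is the cokernel of $CH^2(X)\to CH^2(X\times_k\bar k)^{\mathrm{Gal}(\bar k/k)}$, and is the group $\Hn(X,\QZ(2))$, for some smooth projective geometrically rational $k$-variety $X$. For every prime $\ell$, the characteristic included, we obtain elementary abelian $\ell$-groups of arbitrarily large rank in dimension $\ell+2$.
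\end{abstract}
\bigskip

Fix a finite field $k$ of characteristic $p$, with algebraic closure $\bar k$ and absolute Galois group $G$. For a smooth projective geometrically connected $k$-variety $X$ of dimension $d$, put $\bar X=X\times_k\bar k$. Geisser asked whether the base change map
$$CH^i(X)\to CH^i(\bar X)^G$$
is always onto, as it is for $i=0,1,d$ (cf. \cite{Pi}). We write $C(X)$ for its cokernel when $i=2$. Pirutka \cite{Pi} answered in the negative: for infinitely many odd $p$, she found a geometrically rational fivefold over $\mathbb F_p$ such that $C(X)$ has an element of order $2$. P\'al \cite{Pa} extended her example to large finite fields of any odd characteristic.

For geometrically rational $X$, the group $C(X)$ is finite and isomorphic to $\Hn(X,\QZ(2))$ (cf. section \ref{comp}). In this article we determine which groups occur. Over \emph{every} finite field $k$ we prove the following two statements.
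\begin{itemize}
\item \textit{For every prime $\ell$, including $\ell=p$, and every $r$, there is a smooth projective geometrically rational variety $X$ of dimension $\ell+2$ such that $C(X)$ contains $(\Z/\ell)^r$} (theorem \ref{main1}).
\item \textit{Every finite abelian group $A$ is isomorphic to $C(X)$ for a smooth projective geometrically rational variety $X$, whose dimension depends only on the exponent of $A$} (theorem \ref{main2}).
\end{itemize}
For $\ell=2\neq p$, the dimension $\ell+2$ is minimal among geometrically rational varieties, by a theorem of Tian and Xu \cite{TX}. We do not know whether it is minimal in the other cases (cf. remark \ref{opt}).

Other varieties over finite fields with nonzero $\Hn$ were found by Scavia and Suzuki \cite{SS} (see also \cite{B}). They have dimension $2\ell+3$ for $\ell$-torsion with $\ell\neq p$, and dimension $4$ for $2$-torsion over suitable fields of odd characteristic. Their classes come from the torsion of $H^3(\bar X,\Z_\ell(2))$, so these varieties are not geometrically rational, and the classes map to zero in $C(X)$.

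Our first family (section \ref{small}) consists of Severi--Brauer fibrations over a rational threefold. The failure of descent is detected by a congruence on intersection numbers. Our second family (section \ref{all}) follows the method of Colliot-Th\'el\`ene and Ojanguren \cite{CTOj}, as in \cite{Pi}, with torsors under $SL_1(D)$ in place of quadrics. Norm varieties were used in this way over $\mathbb C$ by Peyre \cite{Pe} and Asok \cite{As}. Here we need a smooth projective model in characteristic $p$, and the whole group $\Hn$.

\section{\large Notation and background}

\subsection{Notation}

For a field $F$ we denote by $\bar F$ a separable closure, and for an $F$-variety $Y$ we put $\bar Y=Y\times_F\bar F$. The letter $k$ always denotes a finite field.

Once an extension $k'/k$ of degree $n$ is fixed, $\sigma$ denotes a generator of its Galois group, and $Y'=Y\times_kk'$. We write $N=1+\sigma+\dots+\sigma^{n-1}$ for the norm on cycles and on line bundles. For a function or a form, $N$ is the product of the conjugates. We use intersection theory as in \cite{F}.

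\subsection{Background on unramified cohomology}\label{back}

We put $H^3(F)=H^3(F,\QZ(2))$, the $p$-primary part being defined by logarithmic Hodge--Witt sheaves (cf. \cite{CTK}, \S1). For a smooth integral $F$-variety $Y$, we put $\Hn(Y)=H^0(Y,\mathcal H^3(\QZ(2)))$. This is the group of classes in $H^3(F(Y))$ which extend to the local ring of each prime divisor of $Y$. If $Y$ is projective, these classes are also unramified on every smooth variety birational to $Y$. If moreover $Y$ is $F$-rational, then $\Hn(Y)=H^3(F)$.

Let $\OO$ be the local ring of a prime divisor on a smooth $k$-variety, with valuation $v$, fraction field $K$ and residue field $\kappa$. A class $\alpha\in H^3(K)$ killed by a finite extension of $k$ has a residue $\partial\alpha\in\Br\kappa$, also when its order is divisible by $p$ (\cite{GMS}, part II, appendix A). The residue vanishes if and only if $\alpha$ extends to $\OO$. It commutes with extensions of $\OO$ of ramification index one. For $\beta\in\Br\OO$ killed by a finite extension of $k$, we have $\partial(\beta\cup(g))=v(g)\beta_\kappa$.

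We write $\HH^i(Y)$ for the \'etale motivic cohomology group $\HH^i_{\mathrm{\acute et}}(Y,\Z(2))$. For smooth $Y$ it agrees with its Zariski counterpart when $i\leq3$, and there is an exact sequence (\cite{K}, \cite{CTK}, \S1)
\begin{equation}\label{LK}
0\to CH^2(Y)\to\HH^4(Y)\to\Hn(Y)\to0.
\end{equation}

\subsection{Smooth models of norm equations}

Let $k'/k$ have degree $n\geq2$. Let $B$ be a smooth projective geometrically integral $k$-variety, let $M$ be a line bundle on $B$, and let $f$ be a nonzero section of $M^{\otimes n}$. Compactify the total space of $M$ to a $\PP^1$-bundle, pull it back to $B'$, and take the Weil restriction along $B'\to B$. Over $k'$, the result is a fibre product of $n$ such bundles. It has homogeneous coordinates $(u_a:v_a)$, $a\in\Z/n$, which are shifted by $\sigma$, and $u_a/v_a$ is a rational section of $M$. The equation
\begin{equation}\label{norm}
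u_0u_1\cdots u_{n-1}=f\,v_0v_1\cdots v_{n-1}
\end{equation}
defines a hypersurface $X_0$ over $k$ in the Weil restriction. It is flat over $B$ and geometrically integral. Solving for $u_0/v_0$ shows that $X_0'$ is birational to $B'\times\mathbb A^{n-1}$.

\begin{lem}\label{model}
If $\dim B\leq3$, there is a birational morphism $\rho:X\to X_0$ with $X$ smooth and projective over $k$.
\end{lem}

\begin{proof}
By embedded resolution of surfaces \cite{CJS}, we may blow up $B$ and assume that $\Div f$ has simple normal crossings support. Locally on $B'$, in a standard affine chart, the equation then reads
$$\prod_{a\in I}u_a=\varepsilon\prod_is_i^{m_i}\prod_{a\notin I}v_a.$$
Here the $s_i$ are part of a system of \'etale coordinates, the $m_i$ are positive, and $\varepsilon$ is a unit, which we absorb into one of the fibre coordinates. The resulting binomial hypersurface is integral and regular in codimension one, so it is a normal toric variety. Our chart is smooth over it. Thus $X_0$, with the boundary $f\prod u_av_a=0$, is log regular for the \'etale topology. Such a scheme has a projective resolution of singularities (\cite{N}, theorem 5.10).
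\end{proof}

We call $X$, with its projection $\pi:X\to B$, a \emph{smooth model} of (\ref{norm}).

\section{\large Comparison with unramified cohomology and with intersection numbers}\label{comp}

The first statement follows from the work of Colliot-Th\'el\`ene and Kahn. Away from $p$, see also \cite{Pi} and its generalisation \cite{Kw}.

\begin{prop}\label{iso}
Let $X$ be a smooth projective geometrically rational $k$-variety. Then $\Hn(X)\simeq C(X)$, and this group is finite. If $X$ becomes rational over an extension of degree $n$, the group is killed by $n$.
\end{prop}

\begin{proof}
Let $P$ be the sum over all primes $\ell$ of the torsion subgroups of $H^3(\bar X,\Z_\ell(2))$. By \cite{CTK}, th\'eor\`eme 6.8, there is an exact sequence
$$H^1(G,P)\to\ker[\Hn(X)\to\Hn(\bar X)]\to C(X)\to0.$$
As $\bar X$ is rational, $\Hn(\bar X)$, $\Br\bar X$ and $H^0(\bar X,\Omega^2)$ vanish. The prime-to-$p$ part of $P$ is a quotient of $\Br\bar X$. Its $p$-part is a quotient of $\varinjlim H^0(\bar X,W_m\Omega^2_{\log})$, which is zero by d\'evissage. So $P=0$, and we get the isomorphism.

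The last assertion follows by restriction and corestriction, since $H^3$ of a finite field is zero. Finally, for every $\ell$, the quotient of $\Hn(X)\{\ell\}$ by its maximal divisible subgroup is the torsion of the cokernel of $CH^2(X)\otimes\Z_\ell\to H^4(X,\Z_\ell(2))$, a finite group (\cite{CTK}, th\'eor\`eme 2.2). Since $\Hn(X)$ has finite exponent, it is finite.
\end{proof}

Now let $k'/k$ have prime degree $\ell$, and let $X$ be smooth and projective of dimension $\ell+2$. For $z\in CH^2(\bar X)^G$ and $E\in\Pic X'$, put
$$\langle z,E\rangle=\deg(z\cdot E\cdot\sigma E\cdots\sigma^{\ell-1}E)\in\Z/\ell.$$
Since $z$ is invariant, we have
\begin{equation}\label{nz}
\deg(z\cdot N\gamma)\equiv0\pmod\ell\qquad\text{for all }\gamma\in CH_2(X').
\end{equation}

The congruence (ii) below plays the role of the Steenrod operations in \cite{SS}. Euler characteristics are used in a similar way in \cite{ELW}.

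\begin{prop}\label{cong}
\begin{itemize}
\item[(i)] The pairing is additive in $E$, and $\langle z,\sigma E\rangle=\langle z,E\rangle$.
\item[(ii)] If $z$ comes from $CH^2(X)$ and $NE=0$ in $\Pic X'$, then $\langle z,E\rangle=0$.
\end{itemize}
\end{prop}

\begin{proof}
The group $\Z/\ell$ acts freely on the set of its proper nonempty subsets. Hence the mixed terms in $\prod_a\sigma^a(E_1+E_2)$ add up to a norm, and additivity follows from (\ref{nz}). The rest of (i) is clear.

For (ii), we may assume that $z$ is the class of a $k$-subvariety $Y$ of dimension $\ell$. The expression of intersection numbers by Euler characteristics \cite{Kl} gives
$$\deg(Y'\cdot E\cdots\sigma^{\ell-1}E)=\sum_{I\subset\Z/\ell}(-1)^{|I|}\chi\Big(Y',\OO\big(-\sum_{a\in I}\sigma^aE\big)\Big).$$
As $Y$ is defined over $k$, translating $I$ does not change the corresponding term. So the proper nonempty subsets contribute a multiple of $\ell$. The two remaining subsets contribute $(1+(-1)^\ell)\chi(\OO_Y)$, which is also a multiple of $\ell$.
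\end{proof}

\section{\large The examples of dimension $\ell+2$}\label{small}

In this section $\ell$ is any prime and $k'/k$ is the extension of degree $\ell$. We proceed in three steps.
\begin{enumerate}
\item We take a smooth model $X$ of (\ref{norm}) over $B=\PP^2\times\PP^1$, where $\Div f$ is a sum of surfaces $W_j$ which meet only in points of degree divisible by $\ell$.
\item A line bundle of trivial norm on one of the $W_i'$ gives an invariant class in $CH^2(X')$. We express the obstruction of proposition \ref{cong} for this class by intersection numbers on $W_i'$.
\item We write down surfaces for which these numbers are nonzero.
\end{enumerate}

\subsection{Linking numbers}

\begin{df}
A closed subset of a $k$-variety is \emph{negligible} if all its closed points have degree divisible by $\ell$.
\end{df}

The inverse image of a negligible set under a morphism is negligible. By the Lang--Weil estimates \cite{LW}, the function field of a negligible integral variety contains $k'$. Hence every cycle on a negligible set $\Sigma$ becomes, over $k'$, the norm of a cycle on $\Sigma'$. An effective cycle becomes the norm of an effective one.

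Let $W$ be a projective $k$-scheme, and let $L\in\Pic W'$ satisfy $NL=0$. For a $1$-cycle $Z$ on $W'$, put
$$\lk(NZ,L)=\sum_{0\leq a<b<\ell}\deg(\sigma^aZ\cdot\sigma^bL)\in\Z/\ell.$$
This depends only on the cycle $NZ$. Indeed, the $1$-cycles form a permutation module, so a cycle of norm zero has the form $(\sigma-1)Z_1$. For such a cycle the sum equals
$$\sum_b\deg\big((\sigma^bZ_1-Z_1)\cdot\sigma^bL\big)=\ell\deg(Z_1\cdot L).$$
The formula is the usual one for the cup product on $H^1$ of a cyclic group.

\begin{prop}\label{crit}
Let $B=\PP^2\times\PP^1$. For $j$ in a finite set $J$, let $M_j$ be a line bundle on $B$, and let $f_j$ be a nonzero section of $M_j^{\otimes\ell}$, with divisor $W_j$. Assume that $W_i\cap W_j$ is negligible and of dimension at most $1$ for $i\neq j$. Let $\pi:X\to B$ be a smooth model of (\ref{norm}) for $f=\prod f_j$. Then:
\begin{enumerate}
\item For each $j$ there is a divisor $E_j$ on $X'$ with $NE_j=\pi^*W_j$. The formula $\Phi_j(z)=\langle z,E_j-\pi^*M_j\rangle$ defines a homomorphism $\Phi_j:C(X)\to\Z/\ell$, independent of the choice of $E_j$.
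\item We have $\sum_j\Phi_j=0$.
\item Let $i\in J$, and let $L\in\Pic W_i'$ satisfy $NL=0$. There is $z\in CH^2(\bar X)^G$ such that $\Phi_j(z)=\lk(W_i\cdot W_j,L)$ for all $j\neq i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $W=\sum W_j$ and $M=\sum M_j$. Let $\xi$ and $\eta$ be the divisors of $u_0$ and $v_0$ on $X'$. Then $N(\xi-\eta)=\pi^*W$ as divisors, and $\xi-\eta$ has class $\pi^*M$.

The locus $\prod v_a=0$ is negligible. Indeed, at one of its points of degree prime to $\ell$, all the $v_a$ would vanish, and by (\ref{norm}) so would some $u_a$. Let $\Sigma\subset X$ be the union of this locus and of the sets $\pi^{-1}(W_i\cap W_j)$, $i\neq j$. It is negligible.

\smallskip
1. Away from $\Sigma$, the sets $\pi^{-1}(W_j)$ are disjoint and $N\xi=\pi^*W$. So there $\xi=\sum\xi_j$, with $\xi_j$ effective and $N\xi_j=\pi^*W_j$. The part of $\pi^*W_j$ supported on $\Sigma$ is the norm of an effective divisor. Adding this divisor to the closure of $\xi_j$ gives an effective $E_j$, which we use from now on.

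The class $E_j-\pi^*M_j$ has norm zero, so $\Phi_j$ vanishes on $CH^2(X)$ by proposition \ref{cong}(ii). Two choices of $E_j$ differ by a divisor of the form $(\sigma-1)E$, and give the same $\Phi_j$ by proposition \ref{cong}(i).

\smallskip
2. The divisors $\sum E_j$ and $\xi-\eta$ have the same norm. As above, $\langle z,\sum E_j\rangle=\langle z,\xi-\eta\rangle=\langle z,\pi^*M\rangle$.

\smallskip
3. We first construct $z$. For $a,b\in\Z/\ell$, let $[a,b]\in CH^2(X')$ be the image of
$$c_1(\pi^*\sigma^bL)\cap[\sigma^aE_i]\in CH_\ell(\pi^{-1}W_i').$$
Since $NL=0$, we have $\sum_b[a,b]=0$. Let $\gamma\in CH^2(B')$ be the image of $c_1(L)\cap[W_i']$. It has norm zero, and $CH^2(B')$ is torsion free with trivial action, so $\gamma=0$. Refined pull-back commutes with Chern classes and with push-forward (\cite{F}, 6.2, 6.3, 8.1). Hence $\sum_a[a,b]=\pi^*\sigma^b\gamma=0$. Put
$$z=\sum_{0\leq a<b<\ell}[a,b].$$
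Then $\sigma z-z=\sum_{a\neq0}[a,0]-\sum_{b\neq0}[0,b]=0$, so $z$ gives an element of $CH^2(\bar X)^G$.

Next we compute $\prod_a\sigma^aE_j$ modulo norms. The family $(u_a)$ is a section of a vector bundle of rank $\ell$ on $X_0$, and both are defined over $k$. Its zero scheme maps isomorphically onto $W$, so it has codimension $\ell$ in the Cohen--Macaulay scheme $X_0$. Let $\Gamma$ be a $2$-cycle representing the localized top Chern class of the pull-back of this section to $X$. It is supported on $\pi^{-1}(W)$, and $\pi_*\Gamma=[W]$ by \cite{F}, 14.1. Let $\Gamma_j$ be the sum of those terms of $\Gamma$ which are contained in $\pi^{-1}(W_j)$ and in no other $\pi^{-1}(W_{j'})$. The terms which belong to no $\Gamma_j$ lie over curves, so
$$\pi_*\Gamma_j=[W_j].$$

The bundle $\bigoplus_a\OO(\sigma^aE_j)$ and its canonical section are also defined over $k$. This section vanishes only on $\pi^{-1}(W_j)$. Near $\pi^{-1}(W_j)\setminus\Sigma$ it is identified with the section $(u_a)$. Therefore the top Chern class of this bundle agrees with $\Gamma_j$ in $CH_2(X\setminus\Sigma)$. The difference comes from $\Sigma$, and hence is a norm. By (\ref{nz}),
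$$\langle z,E_j\rangle\equiv\deg(z\cdot\Gamma_j)\pmod\ell.$$

Let $j\neq i$. No component of $\Gamma_j$ lies in the support of $E_i$, so $Z=\pi_*(E_i\cdot\Gamma_j)$ is a well defined $1$-cycle on $W_i'\cap W_j'$. By the projection formula, $NZ=W_i\cdot W_j$. This is an equality of cycles, because $\dim(W_i\cap W_j)\leq1$. The projection formula also gives $\deg([a,b]\cdot\Gamma_j)=\deg(\sigma^aZ\cdot\sigma^bL)$. Thus $\langle z,E_j\rangle=\lk(W_i\cdot W_j,L)$.

Finally, $\pi_*[\sigma^aE_i]=0$ on $W_i'$, since $\dim E_i=\ell+1>2$. Hence $\langle z,\pi^*M_j\rangle=0$, which completes the proof.
\end{proof}

\subsection{Explicit construction}

Let $x_0,x_1,x_2$ be coordinates on $\PP^2$, and let $y$ be the affine coordinate on $\PP^1$. Choose $\theta\in k'\setminus k$, and put
$$\lambda=x_0+\theta x_1+\theta x_2,\qquad\mu=x_0+\sigma(\theta)x_1+\theta x_2.$$
The conjugates of $\lambda$ and $\mu$ define $2\ell$ distinct lines. We have
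\begin{equation}\label{shift}
\mu=\lambda\ \text{ on }x_1=0,\qquad\mu=\sigma\lambda\ \text{ on }x_2=0.
\end{equation}
Let $Q\subset\PP^2$ be the finite set $N\lambda=N\mu=0$.

\begin{lem}\label{Q}
Each geometric point of $Q$ lies on exactly one conjugate of $\lambda=0$, and on fewer than $\ell$ conjugates of $\mu=0$. The set $Q$ is negligible.
\end{lem}

\begin{proof}
Two distinct conjugates of $\lambda$ vanish together only at $(0:1:-1)$, where no conjugate of $\mu$ vanishes. A point of degree prime to $\ell$ on one conjugate of $\lambda=0$ lies on all of them, so it is not in $Q$. A common zero of all the conjugates of $\mu$ is a rational point, so it is not in $Q$ either.
\end{proof}

Fix $r\geq1$. Choose a finite $G$-stable set $T\subset\bar k$ which is the union of $\ell(r+1)$ orbits, all of the same cardinality prime to $\ell$. Then $\ell$ divides $|T|$, and $k_1=k(T)$ has degree prime to $\ell$ over $k$.

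Let $\Pi\in k[y]$ be the monic separable polynomial whose set of roots is $T\cup(T+1)$. Choose an irreducible $h\in k[y]$ whose degree is divisible by $\ell$ and is at least $2\deg\Pi$. Let $R$ be the remainder of $-yh$ modulo $\Pi^2$. It is nonzero and has degree less than $\deg h$, so it is prime to $h$. For $t\in\bar k$ put
$$q_t=R+th\equiv(t-y)h\pmod{\Pi^2}.$$
We regard $q_t$ as a binary form of degree $\deg h$. For $t\in T$, the form $q_t$ has a simple zero at $t$ and does not vanish at $t+1$. Likewise $q_{t+1}$ has a simple zero at $t+1$ and does not vanish at $t$.

We take $J=T\cup\{\infty\}$ and
\begin{equation}\label{forms}
f_\infty=x_1x_2^{\ell-1},\qquad f_t=q_{t+1}\,N\lambda-q_t\,N\mu\quad(t\in T).
\end{equation}
The bidegrees of these forms are divisible by $\ell$. Each form is defined over $k_1$, and their product $f$ is defined over $k$.

\begin{prop}\label{check}
Work over $k_1$, with its extension $k_1k'$ of degree $\ell$. The forms (\ref{forms}) satisfy the hypothesis of proposition \ref{crit}. For each $t\in T$ there is $L_t\in\Pic W_t'$ with $NL_t=0$ such that:
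\begin{itemize}
\item[(i)] $\lk(W_t\cdot W_{t'},L_t)$ does not depend on $t'\in T\setminus\{t\}$;
\item[(ii)] $\lk(W_t\cdot W_\infty,L_t)=-1$.
\end{itemize}
\end{prop}

\begin{proof}
We have
$$f_t=h\,N\lambda+q_t(N\lambda-N\mu),\qquad f_{t'}-f_t=(t'-t)\,h\,(N\lambda-N\mu).$$
By (\ref{shift}), $N\lambda=N\mu$ on $x_1x_2=0$. So each intersection $W_i\cap W_j$ is contained in
$$(Q\times\PP^1)\ \cup\ \{h=0,\ N\lambda=N\mu\},$$
which is a negligible curve. Moreover, the cycle $W_t\cdot W_{t'}$ does not depend on $t'\neq t$. Thus (i) holds for any choice of $L_t$.

Consider the following two lines on $W_t'$:
$$D_1=\{y=t,\ \lambda=0\},\qquad D_2=\{y=t+1,\ \mu=0\}.$$
We examine the surface near their conjugates. Below, $\varepsilon$ denotes a unit.
\begin{enumerate}
\item Near $y=t$, the equation is $N\lambda=\varepsilon(y-t)N\mu$. The surface is smooth at the points of $y=t$ where $N\mu\neq0$. It is also smooth at those over $Q$, where exactly one factor of $N\lambda$ vanishes.
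\item Near $y=t+1$, put $s=y-t-1$. The equation is $N\mu=\varepsilon s\,N\lambda$, and the surface is smooth at the points of $s=0$ which do not lie over $Q$.
\item Consider a point of $s=0$ over $Q$. Let $\lambda^*$ be the conjugate of $\lambda$ which vanishes there, and let $\mu^*$ be one of the $e<\ell$ conjugates of $\mu$ which do. Up to constants, the others have the form $\mu^*+c\lambda^*$. So the equation can be written
$$s^*\lambda^*=(\mu^*)^e,\qquad\text{with }s^*\equiv\varepsilon s\pmod{\mu^*}.$$
Hence the surface is normal at this point, and the divisor of $s^*$ is $e$ times the line $s=\mu^*=0$.
\end{enumerate}
It follows that $L_t=(\ell-1)!\,(D_1-D_2)$ is a Cartier divisor. Its norm is the divisor of $\big((y-t)/(y-t-1)\big)^{(\ell-1)!}$, so $NL_t=0$ in $\Pic W_t'$.

It remains to prove (ii). On $x_1=0$ and on $x_2=0$ we have $f_t=h\,N\lambda$. Therefore
$$W_t\cdot W_\infty=N\big(A_1+(\ell-1)A_2+A_3\big),$$
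where $A_i=\{x_i=\lambda=0\}\times\PP^1$ for $i=1,2$, and $A_3$ is supported on $h=0$. The conjugates of $A_3$ do not meet those of $D_1$ and $D_2$.

By (\ref{shift}), the only conjugate of $\mu$ which vanishes on $A_1$ is $\mu$, and the only one which vanishes on $A_2$ is $\sigma^{-1}\mu$. Where $A_1$ or $A_2$ meets a conjugate of $D_1$ (resp. $D_2$), a local equation of that conjugate is $y-t$ (resp. $y-t-1$). With indices in $\Z/\ell$, this gives
\begin{gather*}
\sigma^aA_1\cdot\sigma^bD_1=\sigma^aA_1\cdot\sigma^bD_2=\sigma^aA_2\cdot\sigma^bD_1=\delta_{a,b},\\
\sigma^aA_2\cdot\sigma^bD_2=\delta_{a-1,b}.
\end{gather*}
In the sum over $0\leq a<b<\ell$, only the last number contributes, and only for $(a,b)=(0,\ell-1)$. So $\lk(W_t\cdot W_\infty,L_t)=-(\ell-1)(\ell-1)!\equiv-1\pmod\ell$.
\end{proof}

We can now state the first main result.

\begin{theo}\label{main1}
Let $k$ be a finite field, let $\ell$ be any prime, and let $r\geq1$. Let $X$ be a smooth model of (\ref{norm}) over $\PP^2\times\PP^1$, where $n=\ell$ and $f$ is the product of the forms (\ref{forms}). Then $X$ is a smooth projective $k$-variety of dimension $\ell+2$, it is rational over the extension of degree $\ell$ of $k$, and
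$$\Hn(X,\QZ(2))\simeq\mathrm{Coker}[CH^2(X)\to CH^2(\bar X)^G]\simeq(\Z/\ell)^{r'}$$
for some $r'\geq r$.
\end{theo}

\begin{proof}
By lemma \ref{model} and proposition \ref{iso}, only the inequality $r'\geq r$ remains to be proved. Apply proposition \ref{crit} over $k_1$, and let $z_t$ be the class attached to $L_t$. By proposition \ref{check}, we have $\Phi_\infty(z_t)=-1$, and $\Phi_{t'}(z_t)$ takes a single value $\nu_t$ for $t'\in T\setminus\{t\}$. Since $\sum\Phi_j=0$ and $\ell$ divides $|T|$,
$$\Phi_t(z_t)=1-(|T|-1)\nu_t=1+\nu_t.$$
Consider the homomorphism
$$\Psi=(\Phi_t)_{t\in T}:C(X_{k_1})\to(\Z/\ell)^T/\text{constants}.$$
We have just shown that $\Psi(z_t)$ is the class of the indicator function of $\{t\}$.

The $\Phi_j$ do not depend on any choice, so $\Psi$ is $G$-equivariant. The sum of the classes $\tau z_t$, for $\tau\in\mathrm{Gal}(k_1/k)$, lies in $CH^2(\bar X)^G$. Its image under $\Psi$ is a nonzero multiple of the indicator function of the orbit of $t$. Modulo constants, these functions span a space of dimension $\ell(r+1)-1\geq r$, and this space lies in the image of $C(X)$.
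\end{proof}

\begin{rem}
Take products with projective spaces. We find that $CH^i(X)\to CH^i(\bar X)^G$ can have $(\Z/\ell)^r$ in its cokernel, with $X$ geometrically rational of dimension $d$, whenever $2\leq i\leq d-\ell$.
\end{rem}

\begin{rem}\label{opt}
Let $X$ be a geometrically rational threefold, and let $\ell\neq p$. The map $CH^2(X)\otimes\Z_\ell\to H^4(X,\Z_\ell(2))$ is onto, by \cite{TX}, theorem 1.3, applied to $X\times\PP^1$. By the result of \cite{CTK} quoted at the end of the proof of proposition \ref{iso}, $C(X)$ has no $\ell$-torsion. So the dimension in theorem \ref{main1} is minimal when $\ell=2\neq p$. We do not address arbitrary threefolds (\cite{CTK}, question 5.4).

For odd $\ell$ we cannot prove minimality, but $K_0(\bar X)$ gives no obstruction in lower dimension. Let $X$ be geometrically rational of dimension at most $\ell+1$. Localize $K_0(\bar X)$ at $\ell$ and filter it by codimension. The Adams operation $\psi^m$, for $m$ a primitive root modulo $\ell$, splits off a $G$-stable summand. This summand is an extension of $\mathrm{gr}^2=CH^2(\bar X)_{(\ell)}$ by $\mathrm{gr}^{\ell+1}$, which is $0$ or $\Z_{(\ell)}$. Since $H^1(G,\Z_{(\ell)})=0$, every invariant class of codimension two lifts to an invariant class in $K_0(\bar X)_{(\ell)}$.
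\end{rem}

\section{\large The examples with a prescribed group}\label{all}

In this section $k'/k$ has arbitrary degree $n\geq2$, and $\chi$ is a character of $G$ of order $n$. We again proceed in three steps.
\begin{enumerate}
\item We construct a geometrically rational variety $V$ with $\Hn(V)=0$, which carries an Azumaya algebra of degree $n$ and order $n$.
\item For $g\in k(t)$ with simple zeros and poles, we construct a smooth projective model $X$ of the equation $\Nrd(x)=g(t)$ over $V\times\PP^1$.
\item We compute $\Hn(X)$ from the degrees of the zeros and poles of $g$.
\end{enumerate}

\subsection{Cohomology of torsors and of Severi--Brauer varieties}

The facts collected here are known. We indicate the proof, by the method of \cite{K}, to make clear that the $p$-torsion is included.

\begin{prop}\label{const}
Let $F$ be a field, and let $D$ be a central simple $F$-algebra of degree $n$. Let $Y$ be one of the following $F$-varieties:
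\begin{itemize}
\item[(a)] the affine line;
\item[(b)] the $SL_1(D)$-torsor $\Nrd(x)=g$, where $g\in F^*$;
\item[(c)] the Severi--Brauer variety of $D$, where $D$ has order $n$ in $\Br F$.
\end{itemize}
Then every element of $\Hn(Y)$ which vanishes over $\bar F$ comes from $H^3(F)$.
\end{prop}

\begin{proof}
The variety $\bar Y$ is $\mathbb A^1$, $SL_n$ or $\PP^{n-1}$. In each case $\HH^i(\bar Y)=\HH^i(\bar F)$ for $i\leq2$. The Galois module $\HH^3(\bar Y)=H^1(\bar Y,\mathcal K_2)$ is respectively $0$, $\Z$ with trivial action, and $\bar F^*$ (for (b), see \cite{Su} and \cite{GMS}, part II). So $H^1(F,\HH^3(\bar Y))=0$. The Hochschild--Serre spectral sequence then gives an exact sequence
$$H^3(F)=\HH^4(F)\to\HH^4(Y)\to\HH^4(\bar Y).$$
By (\ref{LK}), the given element lifts to $\HH^4(Y)$, and the image $\gamma$ of the lift in $\HH^4(\bar Y)$ lies in $CH^2(\bar Y)$. It suffices to show that $\gamma$ comes from $CH^2(Y)$.

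In cases (a) and (b), $CH^2(\bar Y)=0$. The same holds in case (c) if $n=2$. Otherwise $\gamma=mH^2$, where $H$ is the hyperplane class. In the spectral sequence for $\Z(1)$ we have $d_2H=\pm[D]\in\Br F$. By multiplicativity, $0=d_2\gamma=\pm2m[D]$, so $n$ divides $2m$. The image of $CH^2(Y)$ contains $nH^2$, by a norm argument. It also contains $\binom n2H^2$, because $\OO(1)^{\oplus n}$ descends to $Y$. Since $\gcd(n,\binom n2)=n/\gcd(n,2)$, it contains $\gamma$.
\end{proof}

\begin{theo}[Rost; \cite{GMS}, part II, theorem 9.10]\label{rost}
In case (b), and in any characteristic, the kernel of $H^3(F)\to H^3(F(Y))$ is cyclic, generated by the Rost invariant of $Y$.
\end{theo}

\subsection{Explicit construction}

Let $b_1,b_2\in k[s]$ be distinct monic irreducible polynomials of the same degree, greater than $1$ and prime to $n$. Put
$$a=\frac{s\,b_1}{(s-1)\,b_2}.$$
Let $V$ be a smooth model of (\ref{norm}) over $\PP^1$ for $f=s\,b_1\,((s-1)b_2)^{n-1}$. It has dimension $n$, and $V'$ is rational. The generic fibre of $V\to\PP^1$ is birational to the variety $N(u)=a$, hence to the Severi--Brauer variety of the cyclic algebra $(\chi,a)$. Put $F=k(V)$, and let $D$ be the cyclic $F$-algebra $(\chi,s/(s-1))$.

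\begin{lem}\label{V}
\begin{itemize}
\item[(i)] $\Hn(V)=0$.
\item[(ii)] The algebra $D$ extends to an Azumaya algebra $\mathcal A$ of degree $n$ on $V$.
\item[(iii)] If $k_d/k$ has degree $d$, then $D$ has order $n/\gcd(n,d)$ in $\Br k_d(V)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The algebra $(\chi,a)$ has order $n$ over $k(s)$, as its residue at $s=0$ is $\chi$. An element of $\Hn(V)$ vanishes over $k'$. By proposition \ref{const}(c), it comes from $H^3(k(s))$, which is zero.

(ii) Write $a=N(u)$ with $u\in k'(V)$. Let $E$ be the part of $\Div u$ which lies over $s=0$ and $s=1$. Then $NE=\Div(s/(s-1))$. Write $D=\bigoplus_{i=0}^{n-1}k'(V)j^i$, where $j$ induces $\sigma$ and $j^n=s/(s-1)$. Put
$$\mathcal A=\bigoplus_{i=0}^{n-1}\OO_{V'}(E+\sigma E+\dots+\sigma^{i-1}E)\,j^i.$$
Locally on $V$ we have $E=\Div\phi$, and $(\phi^{-1}j)^n$ is a unit. So $\mathcal A$ is locally a cyclic Azumaya algebra.

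(iii) The restriction $\chi_d$ of $\chi$ to $k_d$ has order $n/\gcd(n,d)$, so this integer kills $D$ over $k_d(V)$. Suppose that $m$ does. By Amitsur's theorem, $m(\chi_d,s/(s-1))=m'(\chi_d,a)$ in $\Br k_d(s)$ for some $m'$. An irreducible factor of $b_1$ has degree prime to $n$, so the residue there gives $m'\chi_d=0$. The residue at $s=0$ then gives $m\chi_d=0$.
\end{proof}

\begin{lem}\label{X}
Let $g\in k(t)$ be nonconstant, with simple zeros and poles. There is a smooth projective geometrically integral $k$-variety $X$ of dimension $n^2+n$, with a morphism to $V\times\PP^1$, whose generic fibre contains the torsor $\Nrd(x)=g(t)$ under $SL_1(D)$ as a dense open set. The variety $X'$ is rational.
\end{lem}

\begin{proof}
The group $GL_n$ has a smooth projective $GL_n\times GL_n$-equivariant compactification over $k$ with simple normal crossings boundary \cite{Ka}. The divisor of $\det$ is supported on the boundary. By successively blowing up intersections of two boundary components, we can separate its zeros from its poles \cite{Go}. These centres are smooth and invariant. We obtain a smooth projective equivariant compactification $\mathcal M$ on which $\det$ extends to a morphism to $\PP^1$. Left multiplication by the matrices $\mathrm{diag}(c,1,\dots,1)$ trivializes this morphism over $\mathbb G_m$. So it is smooth over $\mathbb G_m$, and its fibres there are compactifications of $SL_n$.

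Twist $\mathcal M$ by the $PGL_n$-torsor of $\mathcal A$, the action being by conjugation. This gives a smooth projective $V$-scheme $\mathcal M_{\mathcal A}$, on which $\Nrd$ extends to a morphism to $\PP^1$, smooth over $\mathbb G_m$. Let $X$ be the pull-back of this morphism along $g:\PP^1\to\PP^1$. Near the zeros and poles of $g$, the variety $X$ is \'etale over $\mathcal M_{\mathcal A}$. Elsewhere it is smooth over $\PP^1$. So $X$ is smooth. It is flat over $\PP^1$ with geometrically integral generic fibre, hence geometrically integral.

Over $k'$, the variety $V$ is rational, the algebra $D$ splits, and the equation $\det x=g(t)$ is linear in one entry of $x$. So $X'$ is rational.
\end{proof}

Now let $g_0,\dots,g_{r+1}\in k[t]$ be distinct monic irreducible polynomials, of degrees $d_i$ such that $d_{r+1}=d_0+\dots+d_r$. Put
$$g=\frac{g_0g_1\cdots g_r}{g_{r+1}},\qquad n_i=\frac n{\gcd(n,d_i)},$$
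and
$$\Lambda=\Big\{c\in\bigoplus_{i=0}^{r+1}\Z/n_i\ :\ \sum c_id_i\equiv0\pmod n\Big\}.$$

\begin{prop}\label{group}
Assume that $d_0$ is prime to $n$, and let $X$ be as in lemma \ref{X}. Then $\Hn(X)\simeq\Lambda/\langle(1,\dots,1,-1)\rangle$.
\end{prop}

\begin{proof}
Put $K=F(t)$, and let $Y$ be the $K$-torsor $\Nrd(x)=g$, so that $k(X)=K(Y)$. Let $P_i\in\PP^1$ be the closed point $g_i=0$, and let $F_i$ be the function field of $V\times P_i$. By lemma \ref{V}, the class $D_{F_i}$ has order $n_i$. As $g_i$ is a norm from $F_i(t)$, the class $D\cup(g_i)\in H^3(K)$ is killed by $n_i$. So we have a homomorphism
$$\Lambda\to H^3(K),\qquad c\mapsto\alpha_c=\sum c_i\,D\cup(g_i).$$
It is injective, since the residue of $\alpha_c$ along $V\times P_i$ is $c_iD_{F_i}$.

We claim that the kernel of $H^3(K)\to H^3(K(Y))$ is generated by $D\cup(g)=\alpha_{(1,\dots,1,-1)}$. This kernel is cyclic by theorem \ref{rost}. It is killed by $n$, as $Y$ is rational over $Kk'$. It contains $D\cup(g)$, because $g$ is a reduced norm over $K(Y)$. Finally $D\cup(g)$ has order $n$, since $n_0=n$. This proves the claim. It remains to show that the image of $\Lambda$ in $H^3(k(X))$ is $\Hn(X)$.

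\smallskip
\emph{The classes $\alpha_c$ are unramified on $X$.} Lift the $c_i$ to integers. At a point of $\PP^1$ other than the $P_i$, the function $\prod g_i^{c_i}$ is a unit times an $n$-th power. At infinity this is the condition which defines $\Lambda$. At $P_i$ it becomes a unit after multiplication by a power of $g$, which does not change the image of $\alpha_c$ in $H^3(k(X))$. As $D$ extends to $V$, this image extends to every local ring of $X$.

\smallskip
\emph{Every unramified class is of this form.} An element of $\Hn(X)$ vanishes over $k'$, because $X'$ is rational. By proposition \ref{const}(b), it comes from a class $\alpha\in H^3(K)$. Since $Y$ is rational over $Kk'$, the class $\alpha$ also vanishes over $k'$. So it has a residue along each prime divisor $Z$ of $V\times\PP^1$. There are two cases.
\begin{enumerate}
\item $Z$ is none of the $V\times P_i$. Then $X$ is smooth over the generic point of $Z$, and the fibre is birational to a torsor under $SL_1(\mathcal A_{k(Z)})$. The residue $\partial_Z\alpha$ dies in the function field of this torsor. Geometrically, the torsor has only constant units and has trivial Picard group. So $\Br k(Z)$ injects into the Brauer group of its function field, and $\partial_Z\alpha=0$.
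\item $Z=V\times P_i$. Using $x\mapsto x^{-1}$ if $i=r+1$, we see that $X$ is birational to $\Nrd(x)=g^{\pm1}$, where $g^{\pm1}$ has a simple zero at $P_i$. The fibre of this model over the generic point of $Z$ is the geometrically integral hypersurface $\Nrd(x)=0$. So $\partial_Z\alpha$ dies in its function field. This hypersurface is rational over any splitting field of $D_{F_i}$, and therefore every such field kills $\partial_Z\alpha$. By Amitsur's theorem, $\partial_Z\alpha=c_iD_{F_i}$ for some $c_i\in\Z/n_i$.
\end{enumerate}
Thus $\alpha-\sum c_i\,D\cup(g_i)$ is unramified on $\mathbb A^1_F$, and it vanishes over $k'$. By proposition \ref{const}(a), it comes from a class $\beta\in H^3(F)$. Taking the residue along $V\times\infty$ gives $(\sum c_id_i)D=0$, so $c\in\Lambda$. Taking residues along the divisors pulled back from $V$ gives $\beta\in\Hn(V)$, and this group is zero by lemma \ref{V}. Hence $\alpha=\alpha_c$.
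\end{proof}

We end with the second main result.

\begin{theo}\label{main2}
Let $k$ be a finite field, and let $A$ be a nonzero finite abelian group of exponent $e$. Put $n=e$ if $e$ is odd, and $n=2e$ if $e$ is even. There is a smooth projective $k$-variety $X$ of dimension $n^2+n$, rational over the extension of degree $n$ of $k$, such that:
\begin{itemize}
\item[(i)] $\Hn(X,\QZ(2))\simeq A$;
\item[(ii)] $\mathrm{Coker}[CH^2(X)\to CH^2(\bar X)^G]\simeq A$.
\end{itemize}
Consequently, the groups $C(X)$ of smooth projective geometrically rational $k$-varieties are exactly the finite abelian groups.
\end{theo}

\begin{proof}
Write $A=\bigoplus_{i=1}^r\Z/n_i$. Choose distinct positive integers $d_i\equiv n/n_i\pmod n$ for $1\leq i\leq r$. Then $n/\gcd(n,d_i)=n_i$. If $n$ is even, all the $d_i$ are even. By the Chinese remainder theorem, we can therefore choose $d_0>\max d_i$ such that both $d_0$ and $d_{r+1}=d_0+\dots+d_r$ are prime to $n$.

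Let $g_i\in k[t]$ be monic irreducible of degree $d_i$, and let $X$ be the variety of proposition \ref{group}. We have $n_0=n_{r+1}=n$. Each class in $\Lambda/\langle(1,\dots,1,-1)\rangle$ has a unique representative with $c_{r+1}=0$. In such a representative $c_1,\dots,c_r$ are arbitrary, and they determine $c_0$. This proves (i). Assertion (ii) and the last sentence follow from proposition \ref{iso}.
\end{proof}

\end{document}
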